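\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{Rigidity of fast-rotating vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that a uniformly-rotating vortex sheet consists of concentric circles if it rotates fast enough. Let $r$ be the distance from the sheet to the center of rotation, and $v$ the velocity field. Non-radial sheets of positive strength exist exactly for angular velocities $0<\Omega<\|v\|_\infty/r$, and the bound $|\Omega|<\|v\|_\infty/r$ holds for non-radial sheets of any sign. For positive sheets we also find a threshold that involves only $r$ and the circulation. It is optimal when at most one curve surrounds the center, and within a factor of two otherwise. Finally, stationary sheets whose closed curves are nested are unions of circles, with no sign assumption.
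\end{abstract}

\maketitle

\section{Introduction}

We consider weak solutions of the 2D Euler equations
\[
v_t+v\cdot\nabla v=-\nabla p,\qquad \nabla\cdot v=0,
\]
whose vorticity is a measure $\omega=\gamma\,ds$ on a finite union $\Gamma$ of disjoint smooth curves, closed or open. Such a solution is a \emph{vortex sheet}, and we call it \emph{positive} if its strength $\gamma$ is positive. The sheet is carried by the Birkhoff--Rott velocity
\[
BR(x)=\frac1{2\pi}PV\!\int\frac{(x-y)^\perp}{|x-y|^2}\,d\omega(y),\qquad x\in\Gamma,
\]
which is the mean of the one-sided limits $v^\pm$ of $v$. We are interested in sheets that turn rigidly about the origin with angular velocity $\Omega$; the case $\Omega=0$ is the stationary one. The precise hypotheses and equations are in Section~\ref{sec2}.

Call a sheet \emph{radial} if it consists of concentric circles, each with constant strength. G\'omez-Serrano--Park--Shi--Yao \cite[Theorem 1.1]{rigidity} proved that a positive sheet with $\Omega\le0$ is radial, and in \cite{flexibility} they found non-radial ones with $\Omega>0$. Vortex patches of unit vorticity have a second range of rigidity, $\Omega\ge\frac12$ \cite{patches}. That threshold is proportional to the supremum of the vorticity, so it is lost when a patch collapses onto a curve. This leads to the following question.

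\begin{question}
Must a vortex sheet that rotates fast enough be radial? If so, how fast?
\end{question}

To answer it, let
\[
M:=\omega(\R^2),\qquad r:=\operatorname{dist}(0,\Gamma),
\]
and let $N$ be the number of closed curves of $\Gamma$ that surround the origin. Let $M_0$ be the total circulation of these $N$ curves with the outermost one left out, so that $M_0=0$ if $N\le1$. Set
\begin{equation}\label{threshold}
\Omega_*:=\frac{M}{4\pi r^2}\quad\text{if }N=0,\qquad\qquad
\Omega_*:=\frac{M+M_0}{2\pi r^2}\quad\text{if }N\ge1,
\end{equation}
with $\Omega_*=\infty$ if $r=0$. Our main result is the following.

\begin{theorem}\label{thmA}
Let $\omega$ be a positive vortex sheet with angular velocity $\Omega$, satisfying \textup{\textbf{(H1)}--\textbf{(H3)}} of Section~\ref{sec2}. If
\[
\Omega\le0\qquad\text{or}\qquad\Omega\ge\Omega_*,
\]
then $\omega$ is radial, and it is centered at the origin if $\Omega\neq0$. In particular this holds whenever $\Omega\ge M/(\pi r^2)$, and for $N\le1$ whenever $\Omega\ge M/(2\pi r^2)$.
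\end{theorem}

The range $\Omega\le0$ is the theorem of \cite{rigidity}, and the new part is $\Omega\ge\Omega_*$. The threshold does not depend on the size or the shape of the curves. The next theorem drops the positivity assumption.

\begin{theorem}\label{thmB}
Let $\omega$ be a vortex sheet of arbitrary sign with angular velocity $\Omega$, satisfying \textup{\textbf{(H1)}--\textbf{(H2)}}.
\begin{enumerate}
\item[(a)] If $\Omega\ne0$ and $|v^\pm(x)|\le|\Omega||x|$ on $\Gamma$, then $\omega$ is radial and centered at the origin. In particular this holds whenever $|\Omega|\,r\ge\|v\|_\infty$.
\item[(b)] Suppose that $\Omega=0$ and that, of any two closed curves of $\Gamma$, one encloses the other. Then every component of $\Gamma$ is a circle with constant strength, and two consecutive circles are concentric unless the fluid between them is at rest.
\end{enumerate}
\end{theorem}

The exception in (b) does occur: two concentric circles with opposite circulations can be placed anywhere inside a third circle. The nesting hypothesis is also needed, as shown by the stationary hollow tripoles of Chen--Walsh--Wheeler \cite{CWW}, filled with fluid at rest.

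Our last theorem shows that the thresholds cannot be lowered by any constant factor.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item[(a)] The supremum of $\Omega/\Omega_*$ over non-radial positive rotating sheets with $N=0$ equals $1$. So does the supremum over those consisting of a single closed curve around the origin.
\item[(b)] Each of the quotients $\Omega/\Omega_*$, $\,2\pi r^2\Omega/M$ and $r\Omega/\|v\|_\infty$ takes every value in $(0,1)$ among non-radial positive rotating sheets made of two analytic closed curves.
\end{enumerate}
\end{theorem}

Rescaling space and time, the three theorems give the exact range of angular velocities.

\begin{corollary}\label{cor}
Given $r_0,v_0>0$, there is a non-radial positive vortex sheet with $r=r_0$, $\|v\|_\infty=v_0$ and angular velocity $\Omega$ if and only if $0<\Omega<v_0/r_0$.
\end{corollary}

In terms of the circulation, one case is not settled here. For $N\ge2$ we do not know whether $M_0$ can be removed from \eqref{threshold}. Thus, if $N$ is unrestricted, we only locate the best threshold between $M/(2\pi r^2)$ and $M/(\pi r^2)$. We expect the smaller value to be the true one; see Remark~\ref{rmk}.

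\subsection{Brief history of the dynamical problem}
Delort \cite{Delort} constructed global weak solutions for vortex sheets of one sign. The evolution of the curve itself can be solved for a short time from analytic data \cite{SSBF}, but it is ill-posed in Sobolev spaces \cite{CO}. Rotating sheets are therefore of interest as examples that stay smooth for all time. We refer to \cite{MB,rigidity} for more background.

\subsection{Stationary and rotating solutions}
Besides circles, the classical example is a rotating segment, which Protas--Sakajo \cite{PS} extended to stars of segments. O'Neil \cite{ONeil} computed rotating sheets numerically. The closed sheets of \cite{flexibility} are two-fold symmetric and leave the circle at $\Omega=M/(4\pi r^2)$, which is half of $\Omega_*$. Sheets made of several small closed curves were constructed by Cao--Qin--Zou \cite{CQZ} and, in asymmetric configurations, by Cuba \cite{Cuba}.

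On the side of rigidity, Hmidi \cite{Hmidi} treated simply-connected patches with $\Omega=\frac12$, and \cite{patches} covers all patches with $\Omega\notin(0,\frac12)$. For regular vorticities, Fan--Wang--Zhan \cite{FWZ} proved radial symmetry when $2\Omega\le\inf\omega$ or $2\Omega\ge\sup\omega$, and Fan--Wang--Xie--Zhan \cite{FWXZ} removed their assumption of compact support. In all these results, as in \cite{rigidity}, the relative vorticity $\omega-2\Omega$ has one sign. For a positive sheet with $\Omega>0$ it never does.

\subsection{Structure of the proof}
For Theorem~\ref{thmA} we work on the sheet itself, with no desingularization. Once each closed curve is parametrized by circulation, the classical virial identity involves only three quadratic functionals of each curve. For $\Omega\le0$ we conclude with the isoperimetric inequality, in Hurwitz's Fourier form \cite{Hurwitz}. This pairing of a dilation identity with the isoperimetric inequality goes back to Lions \cite{Lions}, and it also underlies \cite{rigidity,FWXZ}. For $\Omega>0$ the isoperimetric deficit has the wrong sign. The key step is Lemma~\ref{key}, which shows that the rotation term dominates this deficit for curves that stay away from the origin.

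Theorem~\ref{thmB} uses the moving plane method of Alexandrov and Serrin \cite{Serrin}, in the spirit of its application to condensers by Alessandrini \cite{Alessandrini} and Reichel \cite{Reichel}. In the stationary case we first reverse the flow in some of the layers, which does not affect the equations. For Theorem~\ref{thmC} we show, by the argument of Crandall--Rabinowitz \cite{CR}, that off-center sheets bifurcate from the circle exactly at $\Omega=\Omega_*$.

\subsection{Organization of the paper}
Section~\ref{sec2} sets up the equations. Section~\ref{sec3} contains the identity and the inequality from which Theorem~\ref{thmA} is deduced in Section~\ref{sec4}. Theorems~\ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec5} and~\ref{sec6}.

\subsection{Notations}
We identify $\R^2$ with $\mathbb C$, so that $x^\perp=ix$. Arclength is $ds$, and $|U|$ is the area of $U$. For a $2\pi$-periodic function $f$, we write $\av f$ for its mean and $f_k$ for its Fourier coefficients.

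\section{Equations for a stationary/rotating vortex sheet}\label{sec2}

We use the following hypotheses, which are implied by those of \cite{rigidity}.

\textbf{(H1)} $\Gamma$ is a nonempty finite union of disjoint smooth compact curves $\Gamma_i$. The curves $\Gamma_1,\dots,\Gamma_n$, with $n\ge0$, are simple and closed. The others are simple arcs with two endpoints.

\textbf{(H2)} $\gamma$ is H\"older continuous, vanishes at the endpoints of the arcs, and is not identically zero on any $\Gamma_i$.

\textbf{(H3)} $\gamma>0$ except at the endpoints of the arcs.

Let $m_i:=\omega(\Gamma_i)$. For $i\le n$, let $U_i$ be the domain enclosed by $\Gamma_i$ and $\nu$ its outer unit normal. On an arc, $\nu$ is either continuous unit normal. Define
\[
\psi(x):=\frac1{2\pi}\int\log|x-y|\,d\omega(y),\qquad
g(x):=\frac1{2\pi}PV\!\int\frac{x-y}{|x-y|^2}\,d\omega(y)\quad(x\in\Gamma),
\]
so that $v=\nabla^\perp\psi$ and $BR=g^\perp$. The function $\psi$ is continuous, and $W:=\overline{\nabla\psi}$ is holomorphic off $\Gamma$ and $O(|x|^{-1})$ at infinity. By the Plemelj--Privalov theory of Cauchy integrals with H\"older density \cite{Musk}, $W$ is bounded, the principal value converges uniformly on $\Gamma$, and $\nabla\psi$ has the continuous one-sided limits
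\begin{equation}\label{jump}
\nabla\psi^\pm=g\pm\tfrac12\gamma\nu .
\end{equation}
Here $+$ is the side into which $\nu$ points. (For an arc, prolong the curve and extend $\gamma$ by zero.)

By \cite[Lemma 2.1]{rigidity}, a sheet that is stationary or rotates with angular velocity $\Omega$ satisfies
\begin{equation}\label{eq}
(\Omega x-g)\cdot\nu^\perp=0,\qquad \gamma\,(\Omega x-g)\cdot\nu=c_i\qquad\text{on }\Gamma_i,
\end{equation}
where the $c_i$ are constants and $c_i=0$ on the arcs. We take \eqref{eq} as the definition of such a sheet.

Let $u:=\frac\Omega2|x|^2-\psi$ be the relative stream function. Then $\Delta u=2\Omega$ off $\Gamma$, and $u$ is constant on each $\Gamma_i$. By elliptic regularity, $u$ is smooth up to each side of each closed curve. Moreover, \eqref{jump} and \eqref{eq} give real functions $a,b$ on $\Gamma$ with
\begin{equation}\label{ab}
\nabla u^-=a\nu,\qquad\nabla u^+=b\nu,\qquad a-b=\gamma,\qquad a^2-b^2=2c_i\quad\text{on }\Gamma_i.
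\end{equation}

\begin{lemma}\label{integrals}
For $i\le n$ let $\kappa_i:=\omega(U_i)+\frac12m_i$. Then
\[
\int_{\Gamma_i}g\cdot\nu\,ds=\kappa_i,\qquad\qquad\int x\cdot g\,d\omega=\frac{M^2}{4\pi}.
\]
\end{lemma}

\begin{proof}
The flux of $\nabla\psi^-$ through $\Gamma_i$ is $\omega(U_i)$, so the first formula follows from \eqref{jump}. For the second, symmetry in $x$ and $y$ gives
\[
\iint_{|x-y|>\epsilon}\frac{x\cdot(x-y)}{|x-y|^2}\,d\omega(y)\,d\omega(x)=\frac12\iint_{|x-y|>\epsilon}d\omega(y)\,d\omega(x),
\]
and we let $\epsilon\to0$.
\end{proof}

\section{Parametrization by circulation}\label{sec3}

Throughout this section we assume \textbf{(H1)}--\textbf{(H3)}. Parametrize a closed curve $\Gamma_i$ counter-clockwise by $z(\sigma)$, $\sigma\in\R/2\pi\mathbb Z$, in such a way that $d\omega=\frac{m_i}{2\pi}d\sigma$. Then $z\in C^1$ and $|z'|=m_i/(2\pi\gamma)$. Let $S_j:=\sum_kk^j|z_k|^2$, that is,
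\[
S_0=\av{|z|^2},\qquad S_1=\av{\operatorname{Im}(\bar zz')}=\frac{|U_i|}\pi,\qquad S_2=\av{|z'|^2}.
\]
We attach to $\Gamma_i$ the two numbers
\[
\theta_i:=\frac{S_1}{S_2},\qquad V_i:=S_0-\frac{S_1^2}{S_2}.
\]
By the Cauchy--Schwarz inequality, $V_i\ge0$. Since $S_2-S_1=\sum k(k-1)|z_k|^2$, we have $0<\theta_i\le1$. Equality $\theta_i=1$ holds only if $z=z_0+z_1e^{i\sigma}$. In that case $\Gamma_i$ is a circle with constant strength, and $V_i=|z_0|^2$.

For an arc we simply put $V_i:=m_i^{-1}\int_{\Gamma_i}|x|^2d\omega$.

\begin{proposition}\label{master}
If \eqref{eq} holds, then
\begin{equation}\label{identity}
\frac{M^2}{4\pi}=\Omega\sum_i m_iV_i+\frac1{2\pi}\sum_{i\le n}m_i\kappa_i\theta_i .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq}, $\gamma(\Omega x-g)=c_i\nu$ on $\Gamma_i$. Take the scalar product with $x$ and integrate over $\Gamma$. By Lemma~\ref{integrals},
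\begin{equation}\label{virial}
\Omega\int|x|^2d\omega-\frac{M^2}{4\pi}=\sum_{i\le n}2c_i|U_i|.
\end{equation}
To find $c_i$ for $i\le n$, divide the second equation of \eqref{eq} by $\gamma$ and integrate over $\Gamma_i$:
\[
c_i\int_{\Gamma_i}\frac{ds}\gamma=2\Omega|U_i|-\kappa_i .
\]
Here $\int_{\Gamma_i}\gamma^{-1}ds=4\pi^2S_2/m_i$ and $|U_i|=\pi S_1$, so
\[
2c_i|U_i|=m_i\Big(\Omega\frac{S_1^2}{S_2}-\frac{\kappa_i\theta_i}{2\pi}\Big).
\]
Inserting this and $\int_{\Gamma_i}|x|^2d\omega=m_iS_0$ into \eqref{virial} gives \eqref{identity}.
\end{proof}

The next lemma bounds $V_i$ from below. It is purely geometric and does not use \eqref{eq}.

\begin{lemma}\label{key}
Let $\Gamma_i$ be a closed curve with $0\notin\Gamma_i$, and let $h:=\av{|z|^{-2}}^{-1}$, so that $h\ge r^2$.
\begin{enumerate}
\item[(a)] If $0\notin U_i$, then $V_i>h$.
\item[(b)] If $0\in U_i$, then $V_i\ge\frac h2(1-\theta_i)$, with equality only if $z=z_1e^{i\sigma}$.
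\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\rho e^{i\phi}$, and let $d=\av{\phi'}\in\{0,1\}$ be the winding number about the origin. Define
\begin{align*}
E&:=S_1-dS_0=\sum(k-d)|z_k|^2=\av{\rho^2(\phi'-d)},\\
Q&:=S_2-2dS_1+d^2S_0=\sum(k-d)^2|z_k|^2=\av{\rho'^2}+\av{\rho^2(\phi'-d)^2}.
\end{align*}
Then $S_2V_i=S_0S_2-S_1^2=S_0Q-E^2$. Since $\phi'-d$ has mean zero,
\[
E=\big\langle(\rho-h/\rho)\,\rho(\phi'-d)\big\rangle ,
\]
and the choice of $h$ gives $\av{(\rho-h/\rho)^2}=S_0-h$. The Cauchy--Schwarz inequality yields $E^2\le(S_0-h)(Q-\av{\rho'^2})$, and therefore
\begin{equation}\label{keyineq}
S_2V_i\ge hQ+(S_0-h)\av{\rho'^2}.
\end{equation}
The last term is strictly positive unless $\rho$ is constant, and if $\rho$ is constant then $E=0$.

If $d=0$, then $Q=S_2$ and $E=S_1>0$. So $\rho$ is not constant, and (a) follows.

If $d=1$, then $S_2(1-\theta_i)=Q+E$. Also $E\le Q$, because $k-1\le(k-1)^2$ for every integer $k$. Hence
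\[
S_2V_i\ge hQ\ge\tfrac h2(Q+E)=\tfrac h2S_2(1-\theta_i).
\]
Equality forces $\rho$ to be constant and $Q=E$. Then $Q=0$, that is, $z=z_1e^{i\sigma}$.
\end{proof}

\section{Proof of the symmetry result for positive sheets}\label{sec4}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thmA}}}]
We distinguish three cases.

\textbf{Case 1.} $\Omega\le0$. We have
\[
\sum_{i\le n}m_i\kappa_i=\frac12\sum_{i\le n}m_i^2+\sum_{i\le n}\ \sum_{\Gamma_j\subset U_i}m_im_j\le\frac{M^2}2,
\]
with equality only if there are no arcs and any two curves are nested. Since $\theta_i\le1$ and $\Omega V_i\le0$, the identity \eqref{identity} forces this equality, together with $\theta_i=1$ and $\Omega V_i=0$ for all $i$. So $\Gamma$ consists of nested circles with constant strengths, centered at the origin if $\Omega<0$.

If $\Omega=0$ we finish as in \cite{rigidity}. Number the circles from the inside, and suppose that $\Gamma_1,\dots,\Gamma_{k-1}$ have a common center $p$. On $\Gamma_k$, the function $\psi$ equals $\frac1{2\pi}(m_1+\dots+m_{k-1})\log|x-p|$ plus a constant. As $\psi$ is constant there, $\Gamma_k$ is also centered at $p$.

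\textbf{Case 2.} $\Omega\ge\Omega_*$ and $N\ge1$. Let $\Gamma_1,\dots,\Gamma_N$ be the curves around the origin, numbered from the inside. Put
\[
M_1:=m_1+\dots+m_N,\qquad\mu_i:=m_1+\dots+m_{i-1}+\tfrac12m_i\quad(i\le N).
\]
Then $\mu_i\le\kappa_i$ and $\sum_{i\le N}m_i\mu_i=M_1^2/2$. By \eqref{threshold} we also have $\mu_i\le\mu_N=\frac12(M_1+M_0)\le\pi\Omega r^2$. So Lemma~\ref{key}(b) gives, for $i\le N$,
\begin{equation}\label{central}
\Omega V_i+\frac{\kappa_i\theta_i}{2\pi}\ge\frac{\Omega r^2}2(1-\theta_i)+\frac{\mu_i\theta_i}{2\pi}\ge\frac{\mu_i}{2\pi}.
\end{equation}
Every other component satisfies $V_i\ge r^2$, by Lemma~\ref{key}(a) for closed curves and by definition for arcs. Since $\Omega r^2\ge M/(2\pi)$, the identity \eqref{identity} gives
\[
\frac{M^2}{4\pi}\ge\frac{M_1^2}{4\pi}+\frac{M(M-M_1)}{2\pi}=\frac{M^2+(M-M_1)^2}{4\pi}.
\]
Hence $M=M_1$, so there are no other components, and equality holds in \eqref{central} for each $i$. By Lemma~\ref{key}(b), every $\Gamma_i$ is a circle centered at the origin with constant strength.

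\textbf{Case 3.} $\Omega\ge\Omega_*$ and $N=0$. We show that this is impossible. By \eqref{identity},
\[
\frac{M^2}{4\pi}\ge\Omega\sum_im_iV_i\ge\Omega r^2M\ge\frac{M^2}{4\pi}.
\]
Thus $V_i=r^2$ for all $i$. By Lemma~\ref{key}(a) there are no closed curves, and all the arcs lie on the circle $|x|=r$. Let $\{re^{i\vartheta}:\alpha<\vartheta<\beta\}$ be a component of the complement of $\Gamma$ in this circle. At $x=re^{i\vartheta}$ with $\vartheta\in\{\alpha,\beta\}$, the first equation of \eqref{eq} reads
\[
0=x^\perp\cdot g(x)=\frac r{4\pi}\int_\beta^{\alpha+2\pi}\cot\Big(\frac{\vartheta-\vartheta'}2\Big)\gamma(re^{i\vartheta'})\,d\vartheta' ,
\]
where $\gamma$ is extended by zero. Both integrals converge absolutely by \textbf{(H2)}. The cotangent is strictly larger for $\vartheta=\alpha$ than for $\vartheta=\beta$, so they cannot both vanish.
\end{proof}

\begin{remark}\label{rmk}
\textup{Suppose that $\omega$ is invariant under rotation by $2\pi/\ell$ about the origin. Then a curve around the origin has only the modes $k\equiv1\pmod\ell$, so $E\le Q/\ell$, and the factor $\frac12$ in Lemma~\ref{key}(b) improves to $\frac\ell{\ell+1}$. The proof above then gives rigidity for $\Omega\ge(1+\frac1\ell)\frac M{2\pi r^2}$, whatever the value of $N$.}
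\end{remark}

\section{Sheets of arbitrary sign}\label{sec5}

Both parts of Theorem~\ref{thmB} will follow from one symmetry statement. Let $U_1\Subset\dots\Subset U_n$ be bounded by smooth simple closed curves $\Gamma_1,\dots,\Gamma_n$, and define the layers
\[
A_0:=U_1,\qquad A_j:=U_{j+1}\setminus\overline{U_j}\quad(1\le j<n),\qquad A_n:=\R^2\setminus\overline{U_n}.
\]

\begin{proposition}\label{planes}
Let $\Omega\ge0$. Let $u\in C(\R^2)$ be non-constant and smooth up to the boundary in each layer, with $\Delta u=2\Omega$ in the layers and $u=t_i$ on $\Gamma_i$. Let $a,b$ be the inner and outer limits of $\partial_\nu u$ on the curves. Assume that
\begin{enumerate}
\item[(i)] $t_j<u<t_{j+1}$ in $A_j$ for $1\le j<n$, and either $u>t_n$ in $A_n$ or $u\equiv t_n$ in $A_n$;
\item[(ii)] $a^2-b^2$ is constant on each $\Gamma_i$;
\item[(iii)] $u=\frac\Omega2|x|^2+C\log|x|+C'+o(1)$ at infinity, for some constants $C,C'$.
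\end{enumerate}
Then the $\Gamma_i$ are concentric circles and $u$ is radial about their center. If $\Omega>0$, the center is the origin.
\end{proposition}

\begin{proof}
By the maximum principle, either $u<t_1$ or $u\equiv t_1$ in $A_0$. Together with (i), this gives
\begin{equation}\label{order}
u\le t_i\ \text{ in }\overline{U_i},\qquad u\ge t_i\ \text{ outside }U_i,\qquad a\ge0,\quad b\ge0 .
\end{equation}
Call a layer \emph{active} if $u$ is not constant in it. Only $A_0$ and $A_n$ can be inactive, and every curve borders an active layer. Inside an active layer, $u$ does not take its boundary values.

Fix a unit vector $e$. Let $H_\lambda:=\{x\cdot e>\lambda\}$, and let a superscript $\lambda$ denote reflection across $\partial H_\lambda$. Let $\lambda=\lambda(e)$ be the smallest number such that
\begin{equation}\label{caps}
(U_i\cap H_{\lambda'})^{\lambda'}\subset U_i\qquad\text{for all $i$ and all }\lambda'\ge\lambda .
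\end{equation}
Write $H=H_\lambda$. By the standard description of the critical position \cite{Serrin}, there are an index $i$ and a point $p\in\Gamma_i$ of one of two types:
\begin{itemize}
\item[(T)] $p\in H$ and $p^\lambda\in\Gamma_i$;
\item[(O)] $\Gamma_i$ meets $\partial H$ orthogonally at $p$.
\end{itemize}
By \eqref{caps}, $2\lambda(e)\ge\sup_{U_1}x\cdot e+\inf_{U_1}x\cdot e$, so $\lambda(e)+\lambda(-e)\ge0$. Replacing $e$ by $-e$ if necessary, we assume $\lambda\ge0$. We will show that the curves are symmetric about $\partial H$ and that $w(x):=u(x)-u(x^\lambda)$ vanishes.

\textbf{Step 1.} We claim that $w\ge0$ in $H$. Let $x\in H$. If $x\in\Gamma_j$ then $x^\lambda\in\overline{U_j}$, and if $x^\lambda\in\Gamma_j$ then $x\notin U_j$. In both cases $w(x)\ge0$ by \eqref{order}. In the rest of $H$ the function $w$ is harmonic. It vanishes on $\partial H$, and $w=2\Omega\lambda(x\cdot e-\lambda)+o(1)$ at infinity by (iii). The claim follows from the maximum principle.

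\textbf{Step 2.} Let $G_j:=A_j\cap A_j^\lambda$, a set on which $w$ is harmonic. We claim that if $\Gamma_i$ has a point $p$ of type (T) or (O), then $w$ vanishes on a nonempty open subset of $G_{i-1}$, and also on one of $G_i$. Note that near $p$, by \eqref{caps}, $G_{i-1}\cap H$ coincides with $U_i\cap H$, and $G_i\cap H$ with $H\setminus\overline{U_i^\lambda}$.

In case (T), the domains $U_i$ and $U_i^\lambda$ have the same outer normal at $p$. Since $w(p)=0$ and $w\ge0$, moving along this normal gives $a(p)\le a(p^\lambda)$ and $b(p)\ge b(p^\lambda)$. By (ii) and \eqref{order}, both are equalities. So the normal derivative of $w$ at $p$ vanishes from both sides, and Hopf's lemma proves the claim.

In case (O), take coordinates with $p=0$, $e=e_1$ and $\nu(p)=e_2$. Let $a',b'$ be the derivatives of $a,b$ at $p$ along $\Gamma_i$, in the direction $e_1$. Differentiating $\nabla u^-=a\nu$ and $\nabla u^+=b\nu$ along the curve gives $\partial_{12}u^-(0)=a'$ and $\partial_{12}u^+(0)=b'$. Since $\partial_1u^\pm(0)=0$, Taylor's formula gives
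\[
w=2a'x_1x_2+O(|x|^3)\ \text{ in }G_{i-1},\qquad w=2b'x_1x_2+O(|x|^3)\ \text{ in }G_i .
\]
By Step 1, $a'\le0\le b'$. By (ii), $a(p)a'=b(p)b'$, so both products vanish. If $a(p)=0$, then $p$ is a minimum point of $a$. Hence $a'=0$ in any case, and likewise $b'=0$. Thus $w=O(|x|^3)$ in both sets.

Each of $G_{i-1}\cap H$ and $G_i\cap H$ contains a small closed sector of opening $2\pi/5$ with vertex $p$, the vertex excluded. If $w$ were positive on it, comparison with the homogeneous harmonic function of degree $5/2$ that vanishes on its sides would give $w\ge c|x|^{5/2}$ on the bisector, with $c>0$. This is impossible. So $w$ has an interior zero, and the strong maximum principle proves the claim.

\textbf{Step 3.} Suppose that $A_j$ is active and that $w$ vanishes on a nonempty open subset of $G_j$. Then $w$ vanishes on a component $G$ of $G_j$. If $x\in\partial G\cap A_j$, then $x^\lambda\in\partial A_j$ and $u(x)=u(x^\lambda)$, which is impossible in an active layer. Since $A_j$ is connected, $G=A_j$. So $A_j$ is symmetric, and so are $u|_{A_j}$ and each boundary curve of $A_j$.

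On a symmetric curve every point in $H$ is of type (T). We can therefore alternate Step 2 with this argument, and pass from each active layer to its neighbors. It follows that all the curves are symmetric and that $w\equiv0$.

We have found an axis of symmetry perpendicular to every direction. All these axes pass through the centroid of $U_1$, so the configuration is radial about that point. If $\Omega>0$, the expansion of $w$ in Step 1 shows that $\lambda=0$ for each axis, so the center is the origin.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thmB}(a)}}]
Changing the signs of both $\omega$ and $\Omega$, we may assume $\Omega>0$. By \eqref{ab}, the hypothesis says that $|\Omega x-a\nu|$ and $|\Omega x-b\nu|$ are at most $\Omega|x|$. Equivalently,
\[
a^2\le2\Omega a\,x\cdot\nu,\qquad b^2\le2\Omega b\,x\cdot\nu\qquad\text{on }\Gamma .
\]
So wherever $a$ or $b$ is nonzero, $x\cdot\nu$ is nonzero and has the same sign. In particular $ab\ge0$. If $c_i=0$, this and $a^2=b^2$ give $\gamma=a-b\equiv0$ on $\Gamma_i$, contrary to \textbf{(H2)}.

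Hence every $c_i$ is nonzero. Thus there are no arcs, $a$ and $b$ never vanish together, and $x\cdot\nu$ never vanishes. Since $\int_{\Gamma_i}x\cdot\nu\,ds=2|U_i|$, we get $x\cdot\nu>0$. So every $\Gamma_i$ is a polar graph around the origin. The curves are therefore nested, and we number them from the inside.

For $j\ge1$ the function $W(x)/x$ is holomorphic in $A_j$, has modulus at most $\Omega$ on $\partial A_j$, and tends to zero at infinity if $j=n$. By the maximum modulus principle, either $|W|<\Omega|x|$ in $A_j$, or $W=\Omega e^{2i\alpha}x$ there for some real $\alpha$. In the second case $u=\Omega(\operatorname{Im}e^{i\alpha}x)^2+\text{const}$ in $A_j$, which is not constant on the closed curve $\Gamma_j$. Thus
\[
x\cdot\nabla u\ge\Omega|x|^2-|x||W|>0\qquad\text{in }A_j,\ j\ge1 .
\]
This gives hypothesis (i) of Proposition~\ref{planes}. Hypothesis (ii) is part of \eqref{ab}, and (iii) follows from the definition of $\psi$. So $u$ is radial about the origin, and $\gamma=a-b$ is constant on each circle.
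\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thmB}(b)}}]
Let $A_0,\dots,A_n$ be the layers determined by the closed curves, with $A_0=\R^2$ if $n=0$.

\textbf{Step 1.} There are no arcs. Since $\Omega=0$, the one-sided limits of $W^2$ on $\Gamma$ are $a^2\bar\nu^2$ and $b^2\bar\nu^2$, and on an arc they agree. As $W$ is bounded, $W^2$ extends holomorphically across the arcs and their endpoints to each $A_j$.

We claim that in each layer $W^2$ vanishes either everywhere or nowhere. If $n=0$, this is Liouville's theorem. Otherwise let $f$ be a conformal map onto $A_j$ from a disk, an annulus or the exterior of a disk, centered at $0$, with $f(\infty)=\infty$ in the last case. It is smooth up to the boundary, where $\zeta f'(\zeta)$ is a real multiple of $\nu$. So the bounded holomorphic function $W^2(f(\zeta))\,(\zeta f'(\zeta))^2$ is real on the boundary, and hence constant. This proves the claim.

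Now take a maximal interval of an arc on which $\gamma\ne0$. There $a=-b=\gamma/2$ by \eqref{ab}, so $|W^2|=\gamma^2/4$. This is nonzero on the interval and tends to zero at its ends, contradicting the claim.

\textbf{Step 2.} The function $\psi$ is now harmonic in each layer and constant on each curve. In particular the fluid is at rest in $A_0$. In an annular layer where the fluid moves, $\psi$ lies strictly between its two boundary values. If the fluid moves in $A_n$, then $M\neq0$ and $M(\psi-\psi|_{\Gamma_n})>0$ there.

Let $\Gamma_k,\dots,\Gamma_l$ be a maximal string of consecutive curves such that the fluid moves in all the layers between them. Define a continuous function $\tilde u$ as follows. Put $\tilde u=0$ in $U_k$. In $A_j$, for $k\le j<l$, put $\tilde u=\pm\psi+\text{const}$, with the sign that makes $\tilde u$ larger on $\Gamma_{j+1}$ than on $\Gamma_j$. Outside $U_l$, let $\tilde u$ be constant if the fluid is at rest in $A_l$. If it is not, then $l=n$, and we take $\tilde u=\operatorname{sgn}(M)\psi+\text{const}$ there.

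On both sides of $\Gamma_k,\dots,\Gamma_l$ we have $|\nabla\tilde u|=|\nabla\psi|$. So $\tilde u$ satisfies (ii), and it is non-constant by \textbf{(H2)}. It satisfies (i) and (iii) by construction. By Proposition~\ref{planes}, the curves $\Gamma_k,\dots,\Gamma_l$ are concentric circles, and $\psi$ is radial on both sides of each. Hence their strengths are constant.
\end{proof}

\section{Optimality of the thresholds}\label{sec6}

We again parametrize by circulation, and write $\zeta=e^{i\sigma}$ and $D=-i\partial_\sigma$, so that $D\zeta^k=k\zeta^k$. On a closed curve $z$ the vector $\nu/\gamma$ is a constant multiple of $Dz$. So \eqref{eq} is equivalent to
\begin{equation}\label{param}
\Omega z-g(z)=c\,Dz\qquad\text{for some }c\in\R .
\end{equation}

Fix $\rho_0\in(0,1)$ and $\delta>1$ with $\delta^2\rho_0<1$. For $j=0,1$, let $X^j$ be the Banach space of series $f=\sum_{k\in\mathbb Z}f_k\zeta^k$ with real coefficients and
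\[
\sum(1+|k|)^j\delta^{|k|}|f_k|<\infty .
\]
Its elements are analytic, and complex conjugation $\zeta^k\mapsto\zeta^{-k}$ is an isometry of it. With $\av\cdot_\xi$ denoting the mean over $|\xi|=1$, define
\[
\mathcal C[z]:=PV\Big\langle\frac1{z(\zeta)-z(\xi)}\Big\rangle_\xi,\qquad
\mathcal K[z,y]:=\Big\langle\frac1{z(\zeta)-y(\xi)}\Big\rangle_\xi .
\]

\begin{lemma}\label{linear}
For $(z,y)$ near $(\zeta,\rho_0\zeta)$ in $X^1\times X^1$, the curves $z,y$ are simple, regular and disjoint, and $\mathcal C[z]$, $\mathcal C[y]$, $\mathcal K[z,y]$, $\mathcal K[y,z]$ are real-analytic maps into $X^0$. We have $\overline{\mathcal C[\zeta]}=\zeta/2$. The derivative $L_\Omega$ at $z=\zeta$ of the map
\[
z\mapsto\Omega z-(\Omega-\tfrac12)Dz-\overline{\mathcal C[z]}
\]
satisfies $L_\Omega1=\Omega$ and $L_\Omega\zeta^2=(1-\Omega)\zeta^2$. It maps the subspace $\{f_0=f_1=f_2=0\}$ of $X^1$ into the same subspace of $X^0$, and it is an isomorphism between them if $\Omega\in\{0,1\}$.
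\end{lemma}

\begin{proof}
Let $Y$ be the Banach algebra of real series $\sum F_{jl}\zeta^j\xi^l$ with norm $\sum\delta^{|j|+|l|}|F_{jl}|$. Put
\[
Tz:=\frac{z(\zeta)-z(\xi)}{\zeta-\xi},\qquad PF:=PV\Big\langle\frac{F}{\zeta-\xi}\Big\rangle_\xi .
\]
On monomials,
\[
T\zeta^k=\begin{cases}\ \ \sum_{l=0}^{k-1}\zeta^{k-1-l}\xi^l,&k\ge0,\\[2pt]-\sum_{l=k}^{-1}\zeta^{k-1-l}\xi^l,&k<0,\end{cases}
\qquad
P(\zeta^j\xi^l)=\begin{cases}\ \ \frac12\zeta^{j+l-1},&l\le0,\\[2pt]-\frac12\zeta^{j+l-1},&l\ge1.\end{cases}
\]
So $T:X^1\to Y$ and $P:Y\to X^0$ are bounded. Near the base point, $Tz$, $Ty$ and $z(\zeta)-y(\xi)$ are close to the invertible elements $1$, $\rho_0$ and $\zeta(1-\rho_0\xi\zeta^{-1})$ of $Y$. Since $\mathcal C[z]=P(1/Tz)$ and inversion is analytic in a Banach algebra, the first assertions follow.

The derivative of $\mathcal C$ at $\zeta$ is $-PT$. For $j\ge1$, the formulas above give
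\[
L_\Omega\zeta^{1\pm j}=\Big(\frac12\mp j\Big(\Omega-\frac12\Big)\Big)\zeta^{1\pm j}-\frac{j-1}2\,\zeta^{1\mp j}.
\]
The case $j=1$ gives $L_\Omega1$ and $L_\Omega\zeta^2$. For $j\ge2$ we obtain a $2\times2$ block with entries $O(j)$. If $\Omega\in\{0,1\}$, its determinant is $j(1-j)/2$, so its inverse is $O(1/j)$. The weights of $\zeta^{1+j}$ and $\zeta^{1-j}$ are comparable, and the last assertion follows.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thmC}}}]
\textbf{Step 1.} We look for an outer curve $z$ with circulation $2\pi$ and an inner curve $y$ with circulation $2\pi\epsilon$. By \eqref{param}, we must solve
\begin{align*}
F_1&:=\Omega z-cDz-\overline{\mathcal C[z]}-\epsilon\,\overline{\mathcal K[z,y]}=0,\\
F_2&:=\Omega y-\tilde cDy-\epsilon\,\overline{\mathcal C[y]}-\overline{\mathcal K[y,z]}=0 .
\end{align*}
For all $(\Omega,\epsilon,\rho)$ there is the radial solution
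\begin{equation}\label{trivial}
z=\zeta,\qquad y=\rho\zeta,\qquad c=\Omega-\tfrac12-\epsilon,\qquad\tilde c=\Omega-\frac\epsilon{2\rho^2}.
\end{equation}
Write $z=\zeta+t\zeta^2+f$ with $f_1=f_2=0$, and $y=\rho\zeta+\tilde f$ with $\tilde f_1=0$. Let $\Pi$ be the projection that deletes the coefficient of $\zeta^2$. We first solve $\Pi F_1=F_2=0$ for $(f,c,\tilde f,\tilde c)$, near the solution \eqref{trivial} with $(t,\Omega,\epsilon,\rho)=(0,1,0,\rho_0)$.

At $\epsilon=0$, the map $F_1$ does not depend on $(\tilde f,\tilde c)$, so the derivative is block triangular. Its first diagonal block is $(f,c)\mapsto L_1f-c\zeta$, an isomorphism onto $\Pi X^0$ by Lemma~\ref{linear}. Since $\mathcal K[y,\zeta]=0$ whenever $|y|<1$, the second block is $(\tilde f,\tilde c)\mapsto(1-D)\tilde f-\tilde c\rho_0\zeta$, an isomorphism onto $X^0$. The implicit function theorem gives a locally unique solution, analytic in $(t,\Omega,\epsilon,\rho)$.

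It remains to solve $\Phi=0$, where $\Phi(t,\Omega,\epsilon,\rho)$ is the coefficient of $\zeta^2$ in $F_1$. By uniqueness, the solution at $t=0$ is \eqref{trivial}. So $\Phi=t\Psi$ with $\Psi$ analytic. At $t=\epsilon=0$ we have
\[
\frac{d}{dt}F_1=L_\Omega(\zeta^2+\partial_tf)-(\partial_tc)\zeta ,
\]
and Lemma~\ref{linear} gives $\Psi(0,\Omega,0,\rho)=1-\Omega$. A second use of the implicit function theorem solves $\Psi=0$ by an analytic function $\Omega(t,\epsilon,\rho)$ with $\Omega(0,0,\rho)=1$. For $t\ne0$ the resulting sheet is not radial, because $z_2\neq0$.

\textbf{Step 2.} Take $\epsilon=0$ and discard the inner curve. We obtain positive sheets made of one closed curve around the origin, with $M=2\pi$. As $t\to0$ we have $r\to1$ and $\Omega\to1$, so $\Omega/\Omega_*\to1$. Together with Theorem~\ref{thmA}, this proves the second statement of (a).

For $\epsilon>0$ we have $r=\min|y|$, $M=2\pi(1+\epsilon)$ and $M_0=2\pi\epsilon$. By the maximum modulus principle, \eqref{jump} and \eqref{param}, $\|v\|_\infty$ is the largest value of
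\[
\Big|\Omega z-cDz\pm\frac1{2\overline{Dz}}\Big|\qquad\text{and}\qquad\Big|\Omega y-\tilde cDy\pm\frac\epsilon{2\overline{Dy}}\Big| .
\]
So the three quotients in (b) are continuous in $(t,\epsilon,\rho)$ up to $\epsilon=0$. At $t=\epsilon=0$ they equal $\rho^2$, $\rho^2$ and $\rho$. Given one of them and a value $\tau\in(0,1)$, choose $\rho_0=\sqrt\tau$ or $\rho_0=\tau$ accordingly. Fix $\rho_-<\rho_0<\rho_+$ close to $\rho_0$. If $t=\epsilon>0$ is small, the quotient is less than $\tau$ at $\rho_-$ and greater than $\tau$ at $\rho_+$. It therefore equals $\tau$ in between, which proves (b).

\textbf{Step 3.} For $N=0$ we use small curves near the vertices of a regular polygon. Such sheets are due to Cao--Qin--Zou \cite{CQZ}; we include a short construction. Let $k\ge2$, and take the curve $1+\epsilon z$ together with its rotations by multiples of $2\pi/k$, each with circulation $2\pi$. The function
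\[
R(x,x'):=\sum_{j=1}^{k-1}\frac1{x-e^{2\pi ij/k}x'}
\]
is a quotient of real polynomials with denominator $x^{k-1}+x^{k-2}x'+\dots+x'^{k-1}$, and $R(1,1)=\frac{k-1}2$. Hence
\[
G:=\Omega(1+\epsilon z)-\overline{\big\langle R(1+\epsilon z(\zeta),1+\epsilon z(\xi))\big\rangle_\xi}
\]
is an analytic map into $X^0$ for $z$ near $\zeta$ and $\epsilon$ small. After multiplying by $\epsilon$ and renaming the constant, \eqref{param} becomes $\epsilon G-cDz-\overline{\mathcal C[z]}=0$. The function $Dz$ has mean zero, and so does $\mathcal C[z]$, by antisymmetry. So we need to solve
\[
\av G=0,\qquad\epsilon(G-\av G)-cDz-\overline{\mathcal C[z]}=0 ,
\]
where the second equation takes values in the mean-zero subspace of $X^0$.

At $\epsilon=0$ a solution is $\Omega=\frac{k-1}2$, $z=\zeta$, $c=-\frac12$. With $z=\zeta+f$ and $f_0=f_1=0$, the derivative there is $(\Omega,f,c)\mapsto(\Omega,L_0f-c\zeta)$. It is an isomorphism by Lemma~\ref{linear}. So for small $\epsilon>0$ we obtain positive sheets with $N=0$ and $M=2\pi k$, and
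\[
\frac{\Omega}{\Omega_*}=\frac{4\pi r^2\Omega}{2\pi k}\longrightarrow1-\frac1k\qquad\text{as }\epsilon\to0 .
\]
Since $k$ is arbitrary, this and Theorem~\ref{thmA} prove the first statement of (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alessandrini} G. Alessandrini. A symmetry theorem for condensers. \emph{Math. Methods Appl. Sci.} 15 (1992), 315--320.

\bibitem{CO} R. E. Caflisch and O. F. Orellana. Singular solutions and ill-posedness for the evolution of vortex sheets. \emph{SIAM J. Math. Anal.} 20 (1989), 293--307.

\bibitem{CQZ} D. Cao, G. Qin and C. Zou. Co-rotating and traveling vortex sheets for the 2D incompressible Euler equation. arXiv:2108.06909.

\bibitem{CWW} R. M. Chen, S. Walsh and M. H. Wheeler. Desingularization and global continuation for hollow vortices. arXiv:2303.03570.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz. Bifurcation from simple eigenvalues. \emph{J. Funct. Anal.} 8 (1971), 321--340.

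\bibitem{Cuba} E. Cuba. Co-rotating and traveling asymmetric vortex sheets for the planar Euler equation. arXiv:2611.17687.

\bibitem{Delort} J.-M. Delort. Existence de nappes de tourbillon en dimension deux. \emph{J. Amer. Math. Soc.} 4 (1991), 553--586.

\bibitem{FWXZ} B. Fan, Y. Wang, C. Xie and W. Zhan. Rigidity of stationary and uniformly rotating planar Euler flows in the $C^1$ Yudovich class. arXiv:2609.30664.

\bibitem{FWZ} B. Fan, Y. Wang and W. Zhan. Remarks on radial symmetry of stationary and uniformly-rotating solutions for the 2D Euler equation. arXiv:2506.05034.

\bibitem{rigidity} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao. Remarks on stationary and uniformly-rotating vortex sheets: rigidity results. \emph{Comm. Math. Phys.} 386 (2021), 1845--1879.

\bibitem{flexibility} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao. Remarks on stationary and uniformly-rotating vortex sheets: flexibility results. arXiv:2012.08709.

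\bibitem{patches} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao. Symmetry in stationary and uniformly rotating solutions of active scalar equations. \emph{Duke Math. J.} 170 (2021), 2957--3038.

\bibitem{Hmidi} T. Hmidi. On the trivial solutions for the rotating patch model. \emph{J. Evol. Equ.} 15 (2015), 801--816.

\bibitem{Hurwitz} A. Hurwitz. Sur le probl\`eme des isop\'erim\`etres. \emph{C. R. Acad. Sci. Paris} 132 (1901), 401--403.

\bibitem{Lions} P.-L. Lions. Two geometrical properties of solutions of semilinear problems. \emph{Applicable Anal.} 12 (1981), 267--272.

\bibitem{MB} A. J. Majda and A. L. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.

\bibitem{Musk} N. I. Muskhelishvili. \emph{Singular Integral Equations}. Noordhoff, 1953.

\bibitem{ONeil} K. A. O'Neil. Relative equilibria of vortex sheets. \emph{Phys. D} 238 (2009), 379--383.

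\bibitem{PS} B. Protas and T. Sakajo. Rotating equilibria of vortex sheets. \emph{Phys. D} 403 (2020), 132286.

\bibitem{Reichel} W. Reichel. Radial symmetry by moving planes for semilinear elliptic BVPs on annuli and other non-convex domains. In \emph{Elliptic and Parabolic Problems}, Pitman Res. Notes Math. Ser. 325, 1995, 164--182.

\bibitem{Serrin} J. Serrin. A symmetry problem in potential theory. \emph{Arch. Rational Mech. Anal.} 43 (1971), 304--318.

\bibitem{SSBF} C. Sulem, P.-L. Sulem, C. Bardos and U. Frisch. Finite time analyticity for the two- and three-dimensional Kelvin--Helmholtz instability. \emph{Comm. Math. Phys.} 80 (1981), 485--516.

\end{thebibliography}

\end{document}
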